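\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{claim*}{Claim}
\newenvironment{proofofclaim}{\noindent\emph{Proof of claim.} }{\hfill$\lozenge$\medskip}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setF}{\mathbb{F}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\RE}{\mathrm{Re}}
\newcommand{\CF}{\mathbf{CF}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Some compact formulations need exponentially many bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct a set $X\subseteq\{0,1\}^n$ and a family of objective functions in $\{-1,0,1\}^n$ with the following property. A single rational linear program with $O(n)$ inequalities gives the exact optimum over $X$ for all of them, but every rational linear program that does so has encoding length $2^{n^{\Omega(1)}}$. The reason is an explicit matrix with small integer entries whose non-negative factorizations cannot be both small and short, even if algebraic numbers are permitted.

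Rothvo\ss{} conjectured that a compact formulation of a $0/1$ polytope can always be given polynomial encoding length. Our result disproves this for formulations of optimization problems, that is, for nested pairs of polyhedra. The conjecture as he stated it, for the exact convex hull, remains open.
\end{abstract}

\section{Introduction}

A linear program describes a combinatorial problem efficiently only if it has few inequalities and its coefficients are short. The theory of extended formulations measures the first quantity. By the theorem of Yannakakis~\cite{Yan91}, the least number of inequalities is the non-negative rank of a slack matrix, and the theorem says nothing about the numbers that occur in the factors.

This was the main obstacle in Rothvo\ss's proof that some $0/1$ polytopes need exponential size formulations~\cite{Rot13}. He overcame it by rounding. A formulation with $r$ inequalities can be replaced by one with $\poly(n,r,\log\frac1\varepsilon)$ bits if an error of $\varepsilon$ is tolerated. He then conjectured that the error can be avoided: every family of $0/1$ polytopes with compact formulations should have compact formulations of polynomial encoding length. In his notation, $\CF^{\mathrm{enc}}=\CF$.

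Both the factorization theorem and the rounding argument apply in a wider setting, which has since become standard~\cite{BFPS15,CLRS16}. There the linear program has to be correct for a given family of objective functions.

\begin{definition}
Let $X\subseteq\{0,1\}^n$ and $Y\subseteq\setZ^n$ be non-empty finite sets with $\ip{\eta}{\xi}\ge0$ for all $\xi\in X$, $\eta\in Y$. A \emph{formulation} of $(X,Y)$ is a system $C\xi+D\lambda\le d$ such that every $\xi\in X$ extends to a solution, and every solution satisfies $\ip{\eta}{\xi}\ge0$ for all $\eta\in Y$. Its \emph{size} is the number of inequalities.
\end{definition}

If $\min_{\xi\in X}\ip{\eta}{\xi}=0$ for all $\eta\in Y$, then a formulation returns the exact optimum for each of these objective functions. If $Y$ is a complete linear description of $\conv(X)$, we recover the usual extended formulations, up to homogenization.

\subsection*{Our contribution}

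We show that in this setting the rounding error cannot be avoided, even at an exponential cost in size.

\begin{theorem}\label{thm:main}
For every large $n$ there are explicit sets $X\subseteq\{0,1\}^n$ and $Y\subseteq\{-1,0,1\}^n$, with $\min_{\xi\in X}\ip{\eta}{\xi}=0$ for all $\eta\in Y$, such that
\begin{enumerate}
\item[(a)] $(X,Y)$ has a rational formulation of size $O(n)$;
\item[(b)] every rational formulation of $(X,Y)$, of any size, has encoding length $2^{n^{\Omega(1)}}$.
\end{enumerate}
\end{theorem}

Behind this is a statement about matrices. The \emph{denominator} of an algebraic number $\alpha$ is the least positive integer $d$ for which $d\alpha$ is an algebraic integer.

\begin{theorem}\label{thm:matrix}
For every large $k$ there is an explicit non-negative integer matrix $S$ with $2^{\poly(k)}$ rows and columns and entries at most $\poly(k)$, such that
\begin{enumerate}
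\item[(a)] $S$ has a non-negative rational factorization of inner dimension $\poly(k)$;
\item[(b)] if $S$ has a non-negative factorization of inner dimension $R$ whose entries are real algebraic numbers with denominators at most $2^B$, $B\ge1$, then $R\cdot B\ge2^{k-11}$.
\end{enumerate}
\end{theorem}

The factorization in (a) has entries with $2^{O(k\log k)}$ bits, so (b) is tight up to a logarithmic factor in the exponent.

The idea is as follows. Take $\theta=\pm(3+4i)/5$ and an exponentially large number $H$, and consider the equations
\[
\psi_{z+1}=\theta\psi_z\quad(0\le z<H),\qquad \RE(\psi_0-\psi_H)=1 .
\]
They have the solution $\psi_z=\theta^z/(1-\theta^H)$. They have no solution modulo a prime for which $\theta^H\equiv1$, and we choose $H$ so that there are exponentially many such primes.

Each entry of $S$ involves only polynomially many indices $z$, and these could be served by short numbers. But every index is a difference $z=b-a$, where $a$ belongs to the row and $b$ to the column, so neither factor knows which indices occur. The exact solution is not affected by this, because $\theta^z=\theta^{-a}\theta^b$. This gives (a). For (b) we reduce a short factorization modulo one of the primes and use it to solve all the equations at once.

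\section{Related work}

Exponential lower bounds on the size are known for the TSP polytope~\cite{FMP15} and the matching polytope~\cite{Rot17}. They hold for arbitrary real coefficients and are therefore insensitive to the encoding length.

The role of the coefficients has been studied for factorizations of \emph{optimal} size. Cohen and Rothblum~\cite{CR93} asked whether a rational matrix always has a rational one. Chistikov, Kiefer, Maru\v{s}i\'c, Shirmohammadi and Worrell~\cite{CKM17} and Shitov~\cite{Shi16a} found counterexamples, in which one additional summand restores rationality. Shitov's universality theorem~\cite{Shi16b} shows that the factorizations of a fixed size can form an essentially arbitrary bounded semialgebraic set. The conjecture of~\cite{Rot13} allows a polynomial increase in size, so these results do not bear on it. For semidefinite programs, O'Donnell~\cite{OD17} showed that sum-of-squares proofs of low degree can need exponentially many bits. That result concerns one particular hierarchy, while Theorem~\ref{thm:main} concerns all linear programs for the problem.

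We use several known techniques. Making a signed decomposition non-negative by adding multiples of its rectangles is in the spirit of Hrube\v{s}~\cite{Hru20}. Lemma~\ref{lem:lift} combines three ingredients:
\begin{itemize}
\item the density-restoring partition of G\"o\"os, Pitassi and Watson~\cite{GPW17};
\item a full range lemma as in Lovett, Meka, Mertz, Pitassi and Zhang~\cite{LMM22};
\item the rank argument of Pitassi and Robere~\cite{PR18} for monotone span programs, which builds on Razborov~\cite{Raz90} (see also~\cite{dRMN20}).
\end{itemize}
The averaging in Lemma~\ref{lem:extract} is a symmetrization of the kind used by Grigoriev~\cite{Gri01}.

\section{Preliminaries}

The \emph{slack matrix} of $(X,Y)$ has entries $\ip{\eta}{\xi}$, with rows $\xi\in X$ and columns $\eta\in Y$. We need Yannakakis' theorem with the encoding length taken into account.

\begin{lemma}\label{lem:yan}
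Let $Y\subseteq\{-1,0,1\}^n$ and let $S$ be the slack matrix of $(X,Y)$.
\begin{enumerate}
\item[(a)] A non-negative rational factorization of $S$ of inner dimension $r$ gives a rational formulation of size at most $3r+2n$.
\item[(b)] A rational formulation of encoding length $\Lambda\ge n$ gives a non-negative rational factorization of inner dimension at most $\Lambda+1$ whose entries have $\poly(\Lambda)$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $S=UV$ and let $V^\eta$ be the column of $V$ for $\eta$. Take the system $\lambda\ge0$, $\ip{\eta}{\xi}=\ip{V^\eta}{\lambda}$ $(\eta\in Y)$, and keep at most $n+r$ equations that span the others.

(b) For $\xi\in X$ choose a solution $(\xi,\lambda)$. For $\eta\in Y$, Farkas' lemma gives $v\ge0$ with $v^TC=-\eta^T$, $v^TD=0$ and $v^Td\le0$. Then $\ip{\eta}{\xi}=v^T(d-C\xi-D\lambda)+(-v^Td)\cdot1$. Both $\lambda$ and $v$ solve rational systems of encoding length $\poly(\Lambda)$, so they can be chosen with $\poly(\Lambda)$ bits~\cite[Ch.~10]{Sch86}.
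\end{proof}

We also use two classical results.

\emph{Janson's inequality}~\cite[Thm.~2.14]{JLR00}. Form a random subset of a finite set by including the elements independently. Let $\mathcal A$ be a family of non-empty sets and let $E$ be the expected number of members contained in the random subset. Let $\Delta$ be the sum, over all ordered pairs of intersecting members (equal ones included), of the probability that both are contained in it. Then no member is contained in it with probability at most $\exp(-E^2/2\Delta)$.

\emph{Primitive divisors}~\cite{BHV01}. Let $\alpha,\beta$ be algebraic integers such that $\alpha+\beta$ and $\alpha\beta$ are non-zero coprime integers and $\alpha/\beta$ is not a root of unity. Put $F_d=(\alpha^d-\beta^d)/(\alpha-\beta)$. Then for every $d>30$ some prime divides $F_d$ and none of $F_1,\dots,F_{d-1}$.

\section{A matrix with a compact factorization}

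From now on $k$ is large. Let $H$ be the product of the first $k$ odd primes, so that $3^k\le H\le2^{O(k\log k)}$. Put
\[
m:=40\lceil\log_2H\rceil,\qquad L:=2mH .
\]
As $H$ is odd, we can choose $\theta\in\{\pm(3+4i)/5\}$ with $\RE\,\theta^H\le0$. Then $|\theta|=1$ and $|1-\theta^H|\ge1$.

\begin{lemma}\label{lem:primes}
There is a set $\mathcal L$ of at least $2^{k-1}$ primes $\ell>m$ such that $\theta^H\equiv1\pmod\ell$ in $\setZ[i,\frac15]$.
\end{lemma}
\begin{proof}
Let $\alpha=2+i$ and $\beta=2-i$, so that $\theta=\pm\alpha/\beta$. Let $d>30$ divide $H$. If the sign is $+$, take a primitive divisor $\ell$ of $F_d$. If the sign is $-$, take a primitive divisor $\ell$ of $F_{2d}=F_d\cdot(\alpha^d+\beta^d)$, which then divides $\alpha^d+\beta^d$. Since $d$ is odd, in both cases $\theta^d\equiv1\pmod\ell$, provided $\ell\ne5$. Different $d$ give different primes. After discarding the primes up to $m$, at least $2^k-30-m$ remain.
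\end{proof}

\paragraph{The equations.}
There are $m+2$ \emph{sites} $s,t,1,\dots,m$. Site $w$ has an unknown $\psi_w=\psi_{w,1}+i\psi_{w,2}$, and we call the pairs $(w,1)$ and $(w,2)$ \emph{colors}. Given
\[
a\in\{0,\dots,L-H-1\}^m\quad\text{and}\quad b\in\{0,\dots,L-1\}^m,
\]
we set $a_s=a_t=b_s=0$ and $b_t=H$, and give site $w$ the \emph{label} $z_w:=b_w-a_w$.

A \emph{type} is one of the following equations $\ip{\rho}{\psi}=\tau_\rho$, or its negative. Some types are \emph{allowed} for $(a,b)$, and a type is allowed if and only if its negative is.
\begin{itemize}
\item \emph{Terminal:} $\psi_{s,1}-\psi_{t,1}=1$. It is always allowed.
\item \emph{Link} from $w$ to $w'\ne w$: the real or the imaginary part of $5\psi_{w'}-5\theta\psi_w=0$. It is allowed if and only if $z_{w'}=z_w+1$.
\item \emph{Unit:} $\psi_c=0$ for a color $c$. It is never allowed.
\end{itemize}
A type is determined by its coefficient vector $\rho$, which is integral with $\|\rho\|_\infty\le5$ and $\|\rho\|_1\le12$. The numbers $\psi^*_w:=\theta^{z_w}/(1-\theta^H)$ satisfy all allowed types, and $|\psi_w^*|\le1$.

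\paragraph{Tilings.}
For each color take $m$ \emph{left} and $m$ \emph{right} vertices. A \emph{tile} of type $\rho$ is a set that consists of $\rho_c$ left vertices of color $c$ whenever $\rho_c>0$, and $|\rho_c|$ right vertices of color $c$ whenever $\rho_c<0$. In addition, a left and a right vertex of the same color form a \emph{neutral} tile. For each color we count the neutral tiles as one more type, which has $\rho=0$ and $\tau=0$ and is always allowed. A \emph{tiling} is a partition of all vertices into tiles. It is allowed if the types of all its tiles are.

We encode tilings by $0/1$ variables. Every tile $\kappa$ has a variable $e_\kappa$. For a vertex $h$, list the tiles containing it as $\kappa_1,\dots,\kappa_p$. Introduce variables $\pi_{h,1},\dots,\pi_{h,p-1}$ and constants $\pi_{h,0}=0$, $\pi_{h,p}=1$, and define the \emph{defects}
\[
\delta_{h,j}:=\pi_{h,j-1}+e_{\kappa_j}-\pi_{h,j}\qquad(j=1,\dots,p).
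\]
Let $\omega\in\{0,1\}^N$ be the vector of all variables, where $10k\le N\le\poly(k)$. All defects vanish if and only if $e$ describes a tiling and $\pi$ lists its partial sums. We identify such an $\omega$ with the tiling.

Let $\rho_\kappa$ and $\tau_\kappa$ belong to the type of $\kappa$, and put
\[
T(\omega):=\sum_\kappa\tau_\kappa e_\kappa .
\]
We have $\sum_j\delta_{h,j}=\sum_{\kappa\ni h}e_\kappa-1$, and each color has equally many left and right vertices. Hence, for every $\omega$,
\[
\sum_\kappa e_\kappa\ip{\rho_\kappa}{\psi^*}=\sum_h\pm\psi^*_{c(h)}\sum_j\delta_{h,j},
\]
where $c(h)$ is the color of $h$ and the sign is $+$ for left vertices. The terminal tiles contribute exactly $T(\omega)$ to the left hand side, so
\begin{equation}\label{eq:identity}
T(\omega)=\sum_{h,j}\pm\psi^*_{c(h)}\delta_{h,j}-\sum_{\kappa\text{ unit or link}}e_\kappa\ip{\rho_\kappa}{\psi^*}.
\end{equation}

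\paragraph{The matrix.}
Let $q$ be the power of two with $N^4\le q<2N^4$. For $x\in[q]^N$ and $y\in\{0,1\}^{N\times q}$ write $y[x]:=(y_{i,x_i})_{i\in[N]}$. The rows of our matrix are the pairs $(x,a)$. The columns are the pairs $(y,b)$ in which no row of $y$ is constant. The entry will depend on $\omega=y[x]$ and on the labels.

For a link from $w$ to $w'$ put
\[
\alpha:=L+a_{w'}-a_w+1,\qquad\beta:=L+b_{w'}-b_w .
\]
These are positive integers of size at most $2L$, and we write $\alpha_j,\beta_j$ for their binary digits. The link is allowed if and only if $\alpha=\beta$.

A \emph{test} consists of a condition on the row and a condition on the column. It \emph{fires} at an entry if both hold. We use the following $\poly(k)$ tests, where $x_\kappa$ and $y_{\kappa,r}$ refer to the variable $e_\kappa$.
\begin{itemize}
\item Take a defect, and for each of its at most three variables $i$ an index $r_i\in[q]$ and a value $\omega_i$, such that these values make the defect non-zero. The conditions are $x_i=r_i$ and $y_{i,r_i}=\omega_i$ for these $i$.
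\item Take a unit tile $\kappa$ and $r\in[q]$. The conditions are $x_\kappa=r$ and $y_{\kappa,r}=1$.
\item Take a link tile $\kappa$, an index $r\in[q]$, a digit position $j$ and $\epsilon\in\{0,1\}$. The row condition is $x_\kappa=r$, $\alpha_j=\epsilon$. The column condition is $y_{\kappa,r}=1$, $\beta_j=1-\epsilon$.
\end{itemize}
No test fires if and only if $y[x]$ is a tiling that is allowed for $(a,b)$. We call such entries \emph{quiet}. Finally we define the integer matrix
\[
S_{(x,a),(y,b)}:=T(y[x])+20\cdot\#\{\text{tests that fire}\}.
\]

\begin{lemma}\label{lem:upper}
The matrix $S$ vanishes at all quiet entries. It has a rational factorization $S=UV$ with four summands per test, in which $U$ has entries in $[0,1]$ and $V$ has entries in $[0,20]$.
\end{lemma}
\begin{proof}
We first write $T(y[x])$ as a sum, over the tests that fire, of terms $\RE(fg)$ with $f,g\in\setQ(i)$. Here $f$ depends only on the test and the row, $g$ depends only on the test and the column, and $|f|\le1$, $|g|\le10$.

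Consider the right hand side of \eqref{eq:identity}. A non-zero defect makes exactly one of its tests fire, and this test determines the value of the defect, which is at most $2$ in absolute value. A unit tile with $e_\kappa=1$ also makes exactly one of its tests fire. In both cases we use that $\psi^*_c$ is the real or imaginary part of $\theta^{-a_w}\cdot\theta^{b_w}/(1-\theta^H)$.

For a link tile, $\pm\ip{\rho_\kappa}{\psi^*}$ is the real or imaginary part of
\[
\frac{5(\theta^{z_{w'}}-\theta^{z_w+1})}{1-\theta^H}
=\frac{5\,\theta^{b_w-a_{w'}-L}}{1-\theta^H}\,(\theta^\beta-\theta^\alpha).
\]
Exchanging one digit at a time gives
\[
\theta^\beta-\theta^\alpha=\sum_j\theta^{\sum_{j'<j}2^{j'}\beta_{j'}}\cdot\big(\theta^{2^j\beta_j}-\theta^{2^j\alpha_j}\big)\cdot\theta^{\sum_{j'>j}2^{j'}\alpha_{j'}} .
\]
The $j$th term vanishes unless $\alpha_j\ne\beta_j$. In that case, if $e_\kappa=1$, exactly one test for $\kappa$ and $j$ fires. This test determines the middle factor, whose absolute value is at most $2$. So all terms have the required form.

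It follows that $S$ is the sum of $20+\RE(fg)$ over the tests that fire. In particular it vanishes at quiet entries. Each $20+\RE(fg)$ is a sum of two expressions
\[
10+f'g'=\tfrac{1+f'}2\,(10+g')+\tfrac{1-f'}2\,(10-g')
\]
with rational $|f'|\le1$ and $|g'|\le10$. Multiplying the factors by the indicators of the row condition and of the column condition gives the factorization.
\end{proof}

This proves Theorem~\ref{thm:matrix}(a).

\section{A lower bound on the encoding length}

The only property of a non-negative factorization that we use is that each summand vanishes at the quiet entries. This property survives reduction modulo a prime.

\subsection{From factorizations to subcubes}

The first step replaces arbitrary functions of $x$ by combinations of large subcubes in the variables $\omega$. A \emph{subcube} of codimension $j$ is obtained from $\{0,1\}^N$ by fixing $j$ variables.

\begin{lemma}\label{lem:lift}
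Let $\setF$ be a field of odd characteristic and let $\Omega\subseteq[q]^N$ have density at least $15/16$. Let $u_1,\dots,u_R:\Omega\to\setF$ with $R\le2^k$. For at least $3/4$ of all $y\in\{0,1\}^{N\times q}$ there is a function $\mu:\Omega\to\setF$ such that
\begin{enumerate}
\item[(i)] $\sum_{x:\,y[x]=\omega}\mu(x)=1$ for every $\omega\in\{0,1\}^N$;
\item[(ii)] each function $P_j(\omega):=\sum_{x:\,y[x]=\omega}\mu(x)u_j(x)$ is a linear combination of indicators of subcubes that have codimension at most $3k+12$ and are contained in $\{y[x]\mid u_j(x)\ne0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We partition the support of each $u_j$ greedily. Let $A'$ be the part that remains, and stop when $|A'|\le2^{-k-4}q^N$. Otherwise choose an inclusion-maximal $I\subseteq[N]$ for which some $\bar x\in[q]^I$ satisfies $|\{x\in A'\mid x_I=\bar x\}|\ge N^{-3|I|}|A'|$, and remove the \emph{piece} $A:=\{x\in A'\mid x_I=\bar x\}$.

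By maximality, fixing a set $J$ of further coordinates leaves at most $N^{-3|J|}|A|$ elements of $A$. From $|A|\le q^{N-|I|}$ we get $(q/N^3)^{|I|}\le2^{k+4}$, so $|I|\le k+4$. No pair $(I,\bar x)$ is chosen twice for the same $j$. Hence the total number of pieces is at most $2^k(Nq+1)^{k+4}\le N^{6k+24}$.

Let $\Omega'$ be $\Omega$ without the final remainders. It has density at least $7/8$. To a piece $A$ of $u_j$ we associate the function $f_A:=u_j\mathbf 1_A$ and the subcube $C_A:=\{\omega\mid\omega_i=y_{i,\bar x_i}\ \forall i\in I\}$. Now let $y$ be uniformly random.

\begin{claim*}
With probability at least $15/16$, every piece satisfies $\{y[x]\mid x\in A\}=C_A$.
\end{claim*}
\begin{proofofclaim}
Fix $A$ and values $\omega_i$ for the $N'$ coordinates outside $I$. Apply Janson's inequality to the random set $\{(i,r)\mid i\notin I,\ y_{i,r}=\omega_i\}$ and the sets $\{(i,x_i)\mid i\notin I\}$, $x\in A$. Then $E=|A|2^{-N'}$ and
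\[
\Delta\le E^2\sum_{\emptyset\ne J\subseteq[N]\setminus I}2^{|J|}N^{-3|J|}\le E^2\big((1+2N^{-3})^N-1\big)\le4E^2/N^2 .
\]
So the given values are missed with probability at most $e^{-N^2/8}$. There are at most $2^NN^{6k+24}$ such events, and $k\le N/10$.
\end{proofofclaim}

For $J\subseteq[N]$ let $\chi_J(\omega):=(-1)^{\sum_{i\in J}\omega_i}$. These functions form a basis of the $\setF$-valued functions on $\{0,1\}^N$, and they are orthogonal.

\begin{claim*}
With probability at least $13/16$, there is a function $\mu$ supported on $\Omega'$ that satisfies (i) and $\sum_x\mu(x)f_A(x)\chi_J(y[x])=0$ for all pieces $A$ and all $|J|>2k+8$.
\end{claim*}
\begin{proofofclaim}
These conditions form a linear system for $\mu$. If it has no solution, then there are a function $\phi:\{0,1\}^N\to\setF$ with $\sum_\omega\phi(\omega)\ne0$ and coefficients $\gamma_{A,J}$ such that
\[
\phi(y[x])=\sum_A\sum_{|J|>2k+8}\gamma_{A,J}\,f_A(x)\chi_J(y[x])\qquad\forall x\in\Omega'.
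\]
Expand $\phi$ in the basis $\chi_J$, where the coefficient of $\chi_\emptyset$ is non-zero. Then multiply both sides by $g_y(x):=\chi_{[N]}(y[x])$, which turns each $\chi_J$ into $\chi_{[N]\setminus J}$. We find that $g_y$ lies in the space $\mathcal W$ spanned by
\begin{itemize}
\item the functions on $[q]^N$ that do not depend on some coordinate,
\item the products of some $f_A$ with a function of $N-2k-9$ coordinates, and
\item the functions that vanish on $\Omega'$.
\end{itemize}
This space does not depend on $y$, and
\[
\frac{\dim\mathcal W}{q^N}\le\frac Nq+N^{6k+24}\Big(\frac Nq\Big)^{2k+9}+\frac18\le\frac2{N^3}+\frac18\le\frac3{16}.
\]
We can generate the sign vector $((-1)^{y_{i,r}})_{r\in[q]}$ as the entrywise product of a uniform sign vector and a uniform row of a $q\times q$ Hadamard matrix, independently for each $i$. Condition on the uniform sign vectors. As $q\ne0$ in $\setF$, the $q^N$ possible functions $g_y$ then form a basis. At most $\dim\mathcal W$ of them lie in $\mathcal W$.
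\end{proofofclaim}

Suppose that both events occur. For a piece $A$, the function $\omega\mapsto\sum_{x:\,y[x]=\omega}\mu(x)f_A(x)$ is a combination of the $\chi_J$ with $|J|\le2k+8$, and it vanishes outside $C_A$. So it is a combination of subcubes of $C_A$ of codimension at most $(k+4)+(2k+8)$. On $\Omega'$, the function $u_j$ is the sum of the $f_A$ over its pieces, and (ii) follows.
\end{proof}

\subsection{From subcubes to solutions of the equations}

Next we show that a representation of $T$ by large subcubes contains a solution of the allowed equations. It matters that the solution is \emph{linear} in the coefficients of the representation.

\begin{lemma}\label{lem:extract}
Let $\setF$ have characteristic $\ell>m$. For $j=1,\dots,R$ let $P_j$ be a linear combination of indicators of subcubes from a family $\mathcal C_j$, all of codimension at most $3k+12$. Then there are numbers $\gamma_{c,j}\in\setF$ with the following property. Suppose that $v_1,\dots,v_R\in\setF$ and $(a,b)$ satisfy
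\begin{enumerate}
\item[(i)] $T=\sum_jv_jP_j$;
\item[(ii)] if $v_j\ne0$, then no subcube in $\mathcal C_j$ contains a tiling that is allowed for $(a,b)$.
\end{enumerate}
Then $\psi_c:=\sum_j\gamma_{c,j}v_j$ satisfies every type that is allowed for $(a,b)$.
\end{lemma}
\begin{proof}
On tilings, the value of each variable is determined by the tile that covers one particular vertex. Therefore, on tilings, the indicator of a subcube in $\mathcal C_j$ is a sum of indicators of events ``the tiling contains $J$''. Here $J$ is a set of at most $3k+12$ disjoint tiles, and every tiling that contains $J$ lies in the subcube. We say that these sets $J$ \emph{belong to} $P_j$. Note that $m\ge10(3k+12)$.

Take a tiling with $\nu_\rho$ tiles of type $\rho$. Permute the vertices of each color and side uniformly at random. If $J$ has $J_\rho$ tiles of type $\rho$, then the result contains $J$ with probability
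\[
p_J(\nu)=\gamma_J\prod_\rho\nu_\rho(\nu_\rho-1)\cdots(\nu_\rho-J_\rho+1).
\]
Indeed, the product counts the ways of assigning distinct tiles of the right types to the members of $J$, and each assignment is realized with a probability $\gamma_J$ that depends only on $J$. The number of permutations is a power of $m!$, so averaging makes sense in $\setF$. Thus the average of $P_j$ is a polynomial $p_j(\nu)$ of degree at most $3k+12$, which is a combination of the $p_J$ for the sets $J$ that belong to $P_j$. By (i),
\begin{equation}\label{eq:poly}
\sum_jv_jp_j(\nu)=\sum_\rho\tau_\rho\nu_\rho\qquad\text{for the counts $\nu$ of every tiling.}
\end{equation}
Let $\nu^0$ be the counts of a tiling by neutral tiles, and put $G_\rho:=\sum_jv_j\frac{\partial p_j}{\partial\nu_\rho}(\nu^0)$.

\begin{claim*}
If $\rho$ is allowed (in particular, if it is neutral), then $G_\rho=0$.
\end{claim*}
\begin{proofofclaim}
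Let $v_j\ne0$ and let $J$ belong to $P_j$. Suppose that every tile of $J$ is neutral or of type $\rho$. If $\rho$ is not neutral, add $J_\rho$ tiles of type $-\rho$ on unused vertices, which is possible since $m\ge10|J|$. Now each color has equally many uncovered left and right vertices, and we cover them by neutral tiles. This gives an allowed tiling that contains $J$, contrary to (ii).

So $J$ has a tile of some non-neutral type $\rho'\ne\rho$. Then $\nu_{\rho'}$ divides $p_J$, and $\nu^0_{\rho'}=0$. Hence $\partial p_J/\partial\nu_\rho$ vanishes at $\nu^0$.
\end{proofofclaim}

Let $\rho$ be a non-neutral type, and write $\pm\mathbf e_c$ for the unit types. For $\sigma=0,\dots,\lfloor m/5\rfloor$ we build a tiling as follows. Place $\sigma$ tiles of type $\rho$. For each of their vertices, place a unit tile on a vertex of the same color on the other side. Cover the rest by neutral tiles.

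The counts of these tilings lie on a line through $\nu^0$. Along this line, \eqref{eq:poly} holds at more than $3k+12$ values of $\sigma$ that are distinct in $\setF$, so it holds identically in $\sigma$. We differentiate at $\sigma=0$. By the claim the neutral types do not contribute, and we obtain
\[
G_\rho+\sum_{c:\rho_c>0}\rho_c\,G_{-\mathbf e_c}+\sum_{c:\rho_c<0}|\rho_c|\,G_{\mathbf e_c}=\tau_\rho .
\]
For $\rho=\mathbf e_c$ this says $G_{\mathbf e_c}=-G_{-\mathbf e_c}$. Put $\psi_c:=G_{-\mathbf e_c}$, which has the required form. Then $G_\rho+\ip{\rho}{\psi}=\tau_\rho$ for all $\rho$, and the claim completes the proof.
\end{proof}

\subsection{No solution lies in a small space}

For a single pair $(a,b)$ the allowed equations are easy to solve. We now show that modulo $\ell\in\mathcal L$ they cannot be solved within a small space of functions of $b$ that is chosen before $a$. Write $\mathcal B:=\{0,\dots,L-1\}^m$. The key fact is that a function in a small space is essentially determined by its values on a few random coordinate hyperplanes.

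\begin{lemma}\label{lem:exchange}
Let $\mathcal W$ be a space of functions $\mathcal B\to\setF$ of dimension at most $d$. There is a set $E\subseteq\mathcal B$ of density at most $1/4$ with the following property. For every $I\subseteq[m]$, all but a fraction $4d^2/2^{|I|}$ of the points $b'\in\mathcal B$ satisfy:
\begin{quote}
$(*)$ if $f\in\mathcal W$ vanishes on $\{b\notin E\mid b_w=b'_w\}$ for every $w\in I$, then $f$ vanishes on $\mathcal B\setminus E$.
\end{quote}
\end{lemma}
\begin{proof}
Start with $E=\emptyset$. As long as the support of some $f\in\mathcal W$ outside $E$ is non-empty and has density less than $1/(4d)$, add it to $E$. Each step enlarges the subspace of functions that vanish outside $E$, so there are at most $d$ steps.

Let $\phi(b)\in\mathcal W^*$ be evaluation at $b$ if $b\notin E$, and $\phi(b):=0$ otherwise. Choose $b,b'\in\mathcal B$ independently and uniformly. For $J\subseteq I$ let $b^J$ agree with $b'$ on $J$ and with $b$ elsewhere. Among the $2^{|I|}$ vectors $\phi(b^J)$, those that are not in the span of the others are linearly independent, so there are at most $d$ of them. Exchanging $b_w$ and $b'_w$ preserves the distribution, so this event is equally likely for every $J$. Hence
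\[
\Pr\big[\phi(b)\notin\mathrm{span}\{\phi(b^J)\mid\emptyset\ne J\subseteq I\}\big]\le d/2^{|I|}.
\]
If $f$ violates $(*)$ for $b'$, then the displayed event occurs for every $b\notin E$ with $f(b)\ne0$. These points have density at least $1/(4d)$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:nosolution}
Let $\setF$ have characteristic $\ell\in\mathcal L$. Let $\mathcal B_0\subseteq\mathcal B$ have density at least $1/2$, and let $\mathcal V$ be a space of functions $\mathcal B_0\to\setF$ of dimension at most $2^k$. For at least $15/16$ of all $a$, there are no functions $\psi_c\in\mathcal V$ whose values at every $b\in\mathcal B_0$ satisfy all types allowed for $(a,b)$.
\end{lemma}
\begin{proof}
Extend the functions in $\mathcal V$ by zero to $\mathcal B$. Let $\mathcal W$ be spanned by $\mathcal V$ and all products of a function in $\mathcal V$ with the indicator of a hyperplane $\{b_w=\text{const}\}$. Its dimension is at most $d:=2^k(1+mL)\le3m^2H^2$. Let $E$ be the set from Lemma~\ref{lem:exchange}.

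For $1\le z<H$ and uniform $a$, the point $a+z\mathbf 1$ is uniform on a subset of $\mathcal B$ of density $(1-H/L)^m\ge1/2$. So $(*)$ holds for all the points $b'=a+z\mathbf 1$ and all $I$ of size $m-1$, except with probability
\[
mH\cdot2\cdot4d^2/2^{m-1}\le1/16,
\]
where we used $2^m\ge H^{40}$. Fix an $a$ for which it holds, and note that $b_w=a_w+z$ means $z_w=z$.

Suppose that the functions $\psi_c$ exist. We compute with $\psi_w=\psi_{w,1}+i\psi_{w,2}$ in the ring $\setF[i]/(i^2+1)$, where $5$ is invertible and $\theta^H=1$. The link equations are homogeneous, so they also hold outside $\mathcal B_0$. Thus $\psi_{w'}(b)=\theta\psi_w(b)$ whenever $z_{w'}=z_w+1$.

\begin{claim*}
For $1\le z<H$ and $w\in[m]$, we have $\psi_w(b)=\theta^z\psi_s(b)$ for all $b\notin E$ with $z_w=z$.
\end{claim*}
\begin{proofofclaim}
For $z=1$ this is the link from $s$ to $w$. Assume the claim for some $z<H-1$, let $w'\in[m]$, and consider
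\[
f:=\mathbf 1[z_{w'}=z+1]\cdot\big(\psi_{w'}-\theta^{z+1}\psi_s\big).
\]
Both components of $f$ lie in $\mathcal W$. Let $b\notin E$ have $z_w=z$ for some $w\in[m]\setminus\{w'\}$. If $z_{w'}\ne z+1$, then $f(b)=0$. Otherwise $\psi_{w'}(b)=\theta\psi_w(b)=\theta^{z+1}\psi_s(b)$, and again $f(b)=0$. By $(*)$, the function $f$ vanishes outside $E$.
\end{proofofclaim}

If $b\notin E$ has $z_w=H-1$ for some $w\in[m]$, then the link from $w$ to $t$ gives $\psi_t(b)=\theta^H\psi_s(b)=\psi_s(b)$. By $(*)$ once more, $\psi_{s,1}-\psi_{t,1}$ vanishes outside $E$. But the terminal equation says that this function equals $1$ on $\mathcal B_0$, and $\mathcal B_0\not\subseteq E$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}(b)]
Suppose that $S=UV$ is such a factorization with $RB<2^{k-11}$. By Lemma~\ref{lem:upper} and non-negativity, each summand vanishes at the quiet entries. So does the indicator of each test, which is an integer matrix of rank at most one. Subtracting $20$ times each of these indicators gives
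\begin{equation}\label{eq:decomp}
T(y[x])=\sum_{j=1}^{R'}u_j(x,a)\,v_j(y,b),\qquad R'\le2^k,
\end{equation}
where every summand vanishes at the quiet entries.

For $\ell\in\mathcal L$, the algebraic numbers whose denominator is prime to $\ell$ form a ring. Reduction modulo a maximal ideal containing $\ell$ maps this ring to a field $\setF$ of characteristic $\ell$. Say that $\ell$ \emph{spoils} a row of $U$ or a column of $V$ if it divides the denominator of one of its entries. At most $RB$ primes spoil a given row or column. By Lemma~\ref{lem:primes}, a uniform $\ell\in\mathcal L$ does so with probability at most $2^{-10}$. On unspoiled rows and columns we read \eqref{eq:decomp} in $\setF$.

Choose $\ell\in\mathcal L$, $y\in\{0,1\}^{N\times q}$ and $a$ independently and uniformly. Let $\Omega$ be the set of $x$ for which $(x,a)$ is unspoiled. If $y$ has no constant row, let $\mathcal B_0$ be the set of $b$ for which $(y,b)$ is unspoiled, and let $\mathcal V$ be spanned by the functions $v_j(y,\cdot)$ on $\mathcal B_0$. There are four bad events.
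\begin{enumerate}
\item The density of $\Omega$ is below $15/16$. By Markov's inequality this has probability at most $2^{-6}$.
\item The set $\mathcal B_0$ is defined and has density below $1/2$. This has probability at most $2^{-9}$.
\item Lemma~\ref{lem:lift} applies to the functions $u_j(\cdot,a)$, but its conclusion fails for $y$. These functions do not depend on $y$, so this has probability at most $1/4$.
\item Lemma~\ref{lem:nosolution} applies to $\mathcal V$, but its conclusion fails for $a$. The space $\mathcal V$ does not depend on $a$, so this has probability at most $1/16$.
\end{enumerate}
Fix an outcome that avoids all four, and take $\mu$ and $P_j$ from Lemma~\ref{lem:lift}. By part (i) of that lemma, $y$ has no constant row.

Let $b\in\mathcal B_0$. Multiply \eqref{eq:decomp} by $\mu(x)$ and sum over all $x$ with $y[x]=\omega$. This gives $T=\sum_jv_j(y,b)P_j$. If $v_j(y,b)\ne0$ and $u_j(x,a)\ne0$, then the entry is not quiet, so $y[x]$ is not an allowed tiling. By Lemma~\ref{lem:lift}(ii), the subcubes of such a $P_j$ contain no tiling that is allowed for $(a,b)$.

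Hence Lemma~\ref{lem:extract} applies for every $b\in\mathcal B_0$, with the same numbers $\gamma_{c,j}$. The functions $\psi_c:=\sum_j\gamma_{c,j}v_j(y,\cdot)$ lie in $\mathcal V$ and satisfy all allowed types on $\mathcal B_0$. This contradicts Lemma~\ref{lem:nosolution}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $20$ coordinates for each test, and one coordinate for each pair of a terminal tile $\kappa$ and an index $r\in[q]$.

A row $(x,a)$ defines a $0/1$ vector $\xi$. On the coordinates of a test it indicates the row condition, and on $(\kappa,r)$ it indicates $x_\kappa=r$. A column $(y,b)$ defines a vector $\eta$ with entries in $\{-1,0,1\}$. On the coordinates of a test it indicates the column condition, and on $(\kappa,r)$ it equals $\tau_\kappa y_{\kappa,r}$. Let $X$ and $Y$ be the sets of these vectors.

Then $\ip{\eta}{\xi}=S_{(x,a),(y,b)}$, so $S$ is the slack matrix of $(X,Y)$ up to repeated rows and columns. As $y$ has no constant row, we can choose $x$ so that $y[x]$ is a tiling by neutral tiles. Thus every column contains a zero.

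The number of coordinates is at most $k^{c_0}$ for a constant $c_0$. Given $n$, take $k=\lfloor n^{1/c_0}\rfloor$ and pad with zeros. Part (a) follows from Lemmas~\ref{lem:upper} and~\ref{lem:yan}(a). For (b), a formulation of encoding length $\Lambda$ gives $\poly(\Lambda)\ge2^{k-11}$, by Lemma~\ref{lem:yan}(b) and Theorem~\ref{thm:matrix}(b).
\end{proof}

\section{Approximate formulations}

The lower bound is entirely due to exactness. For comparison, we record what the rounding argument of~\cite{Rot13} gives for the same pair.

\begin{lemma}
Let $(X,Y)$ be the pair constructed above and let $0<\varepsilon<1$. There is a system of size $O(n)$ and encoding length $\poly(n,\log\frac1\varepsilon)$ such that every $\xi\in X$ extends to a solution, and every solution has $\ip{\eta}{\xi}\ge-\varepsilon$ for all $\eta\in Y$.
\end{lemma}
\begin{proof}
Take the factorization of Lemma~\ref{lem:upper}, of inner dimension $r\le n$. Among the vectors $(\eta,-V^\eta)$ choose a basis $I$ of their span with maximum volume. By Cramer's rule, each of the other vectors is a combination of the basis with coefficients in $[-1,1]$.

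Let $\delta$ be the largest power of two below $\varepsilon/(2r(n+r))$, and round $V$ down to a matrix $\bar V$ of multiples of $\delta$. Consider the system
\[
0\le\lambda\le\mathbf 1,\qquad|\ip{\eta}{\xi}-\ip{\bar V^\eta}{\lambda}|\le r\delta\quad(\eta\in I).
\]
Each $\xi\in X$ satisfies it together with its row of $U$. Any solution has $|\ip{\eta}{\xi}-\ip{V^\eta}{\lambda}|\le2r\delta$ for $\eta\in I$. So this difference is at most $2r(n+r)\delta\le\varepsilon$ for all $\eta\in Y$, while $\ip{V^\eta}{\lambda}\ge0$.
\end{proof}

\section{Complexity theory considerations}

The classes $\CF$ and $\CF^{\mathrm{enc}}$ of~\cite{Rot13} have direct analogues for optimization problems.

\begin{definition}
Consider sequences of pairs $(X_n,Y_n)$ with $X_n\subseteq\{0,1\}^n$ and $Y_n\subseteq\setZ^n$, where the vectors in $Y_n$ have $\poly(n)$ bits. Let $\CF_*$ be the class of sequences that have real formulations of polynomial size. Let $\CF_*^{\setQ}$ and $\CF_*^{\mathrm{enc}}$ be the subclasses in which these formulations can be chosen rational, respectively of polynomial encoding length.
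\end{definition}

\begin{corollary}
$\CF_*^{\mathrm{enc}}\subsetneq\CF_*^{\setQ}\subseteq\CF_*$.
\end{corollary}

We do not settle whether $\CF^{\mathrm{enc}}=\CF$. Our set $Y$ is not a complete description of $\conv(X)$, and we know no compact formulation of $\conv(X)$ itself. However, Theorem~\ref{thm:matrix} rules out the most natural approach to the conjecture. No procedure can turn every non-negative factorization of a matrix with small integer entries into an exact one with short numbers at a polynomial cost. A proof of $\CF^{\mathrm{enc}}=\CF$ would have to use that the slack matrix comes from \emph{all} vertices and \emph{all} facets of a polytope.

\end{document}
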